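\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Contractions of Projective Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kebekus, Peternell, Sommese and Wi\'sniewski proved that a complex
  projective contact manifold whose canonical bundle is not nef is a
  projectivized tangent bundle, unless it is Fano with $b_2=1$. We
  give a short proof which needs only the basic facts of Mori theory
  and textbook geometry. The main step determines all fibers of an
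  elementary contraction at once, using the symmetry of the relation
  ``$x$ and $z$ lie on a line''. No characterization of projective
  space is required.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a complex manifold of dimension $2n+1$ and let
$\theta:T_X\to L$ be a surjection onto a line bundle. In a local
trivialization of $L$, the map $\theta$ is a 1-form. If
$\theta\wedge(d\theta)^n$ is nowhere zero, then $X$ is called a
\emph{contact manifold}, and $-K_X=(n+1)L$. Examples include the
twistor spaces of quaternionic K\"ahler geometry, for which see
\cite{Leb95}, and the bundle $\PP(T_Y)$ of hyperplanes in the tangent
spaces of any manifold $Y$.

The purpose of this paper is to give a simpler proof of the following
result of Kebekus, Peternell, Sommese and Wi\'sniewski
\cite[thm.~1.1]{KPSW00}.

\begin{thm}\label{mainthm}
  A complex projective contact manifold $X$ whose canonical bundle is
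  not nef is either a Fano manifold with $b_2(X)=1$, or satisfies
  $(X,L)\cong(\PP(T_Y),\OO_{\PP(T_Y)}(1))$ for some projective
  manifold $Y$.
\end{thm}

Demailly \cite{Dem02} showed that the hypothesis on $K_X$ always
holds. The homogeneity of the Fano examples is the subject of the
recent preprints \cite{Ope26,HLW26,Fu26}. We use none of these results.

The original proof studies an elementary contraction $\phi:X\to Y$
with $\dim Y>0$. It analyzes the splitting of $T_X$ on rational curves
by means of the Atiyah extension of $L$ and a symplectic form on the
associated $\mathbb C^*$-bundle. The general fiber is then recognized
by Wahl's characterization of $\PP_n$ \cite{Wah83}, and larger fibers
are excluded by an argument on the Chow variety. A result of Fujita
\cite[lem.~2.12]{Fuj87} gives $X\cong\PP(\mathcal E)$, and a
comparison of extensions gives $\mathcal E\cong T_Y$. The later
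treatments known to us keep this plan. Langer's logarithmic version
\cite{Lan24} builds on Wahl's theorem. Liu's K\"ahler version
\cite{Liu26} relies on characterizations of projective spaces due to
Araujo, Druel, Kov\'acs and Kebekus, and again on Fujita's result.

The proof in section~\ref{sec:proof} does without Wahl's theorem or
any substitute for it. The Atiyah extension, the symplectic form, the
splitting types and the Chow variety of fibers also disappear. The
idea is as follows. The extremal lines through a point $x$ sweep out a
Legendrian subvariety $\Lambda_x$. A function on $Y$ defines a local
vector field on $X$ which is tangent to every $\Lambda_z$, so its flow
preserves the condition $x\in\Lambda_z$. This condition is the same as
$z\in\Lambda_x$. Hence $\Lambda_x$ \emph{does not move} when $x$
follows the flow. One intersection number now shows that $\Lambda_x$
is constant along every contracted curve, so that it is the whole
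fiber through $x$. After that, $\theta$ itself provides the
isomorphism $X\to\PP(T_Y)$.

This argument, proposition~\ref{prop:fibers}, is the contribution of
the present paper. Its closest relative is Kebekus' proof
\cite[lem.~4.3, thm.~4.4]{Keb01} that, on a Fano contact manifold with
$b_2=1$, the lines through a general point span the contact
distribution. He uses the same incidence variety, and also moves $x$
along a vector field orthogonal to the lines. Our vector field is a
local form of the map to which Wahl's theorem is applied in
\cite[prop.~2.11]{KPSW00}.

The remaining ingredients are known, and we prove them in full.
Lemma~\ref{lem:fibration} is a variant of the classical description of
Legendrian fibrations, cf.~\cite[app.~4]{Arn89}.
Lemma~\ref{lem:lines} is due to Kebekus
\cite[props.~3.1,~4.1]{Keb01}. The dimension count in
proposition~\ref{prop:incidence} is that of Ionescu and Wi\'sniewski,
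as used in \cite[prop.~2.9]{KPSW00}. The count of points in
section~\ref{sec:end} follows the proof of \cite[lem.~2.12]{Fuj87}.

\section{Contact manifolds with an extremal contraction}
\label{sec:proof}

\begin{notation}
  Throughout, $X$ is a connected contact manifold of dimension $2n+1$
  with contact form $\theta:T_X\to L$, and $F:=\ker\theta$. A
  subvariety is \emph{$F$-integral} if $\theta$ restricts to zero on
  its smooth locus. It is \emph{Legendrian} if, in addition, it has
  pure dimension $n$. Subvarieties may be reducible, and fibers carry
  their reduced structure.
\end{notation}

\subsection{Preliminaries, Legendrian fibrations}

Trivialize $L$ locally. The contact condition says that $d\theta$ is
non-degenerate on $F$. If $Z$ is an $F$-integral submanifold, then
$d\theta$ restricts to zero on $Z$, so that $T_Z\subset T_Z^\perp$
inside $F|_Z$. Therefore
\begin{equation}\label{eq:legendre}
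  \dim Z\leq n, \qquad\text{and}\qquad
  T_Z=T_Z^\perp \ \text{ if } \dim Z=n.
\end{equation}

For a manifold $Y$, the bundle $\pi:\PP(T_Y)\to Y$ parameterizes
one-dimensional quotients of the tangent spaces. It carries the
tautological form
$\theta_0:T_{\PP(T_Y)}\to\pi^*T_Y\to\OO_{\PP(T_Y)}(1)$.

\begin{lem}\label{lem:fibration}
  Let $\phi:X\to Y$ be a proper morphism from a quasi-projective
  contact manifold onto a smooth variety, with connected Legendrian
  fibers. Suppose that $\phi$ is a submersion outside a closed subset
  of codimension at least two. Then
  $(X,L)\cong(\PP(T_Y),\OO_{\PP(T_Y)}(1))$ over $Y$.
\end{lem}

\begin{proof}
  Where $\phi$ is a submersion, $\theta$ vanishes on $\ker T\phi$ and
  so factors as $\theta=\eta\circ T\phi$ with $\eta:\phi^*T_Y\to L$.
  By Hartogs' theorem, $\eta$ and the factorization extend to $X$.
  Since $\theta$ is surjective, so is $\eta$. It therefore defines a
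  morphism $h:X\to\PP(T_Y)$ over $Y$ with $h^*\OO(1)=L$ and
  $h^*\theta_0=\theta$. Both manifolds have dimension $2n+1$, and
  $$
  h^*(\theta_0\wedge(d\theta_0)^n)=\theta\wedge(d\theta)^n
  $$
  has no zeroes. Thus $h$ is \'etale and, being proper, a finite
  covering. Its degree is one because the fibers of $\phi$ are
  connected and those of $\pi$ are simply connected.
\end{proof}

\subsection{The contact form on a family of lines}

\begin{lem}\label{lem:lines}
  Let $T$ be a manifold and let $\Phi:\PP_1\times T\to X$ be a
  holomorphic family of maps $f_t:\PP_1\to X$ with $\deg f_t^*L=1$.
  If $f_t(0)$ is independent of $t$, then $\Phi^*\theta=0$.
\end{lem}

\begin{proof}
  We may assume that $T$ is a disc. The form $f_t^*\theta$ is a
  section of $\Omega^1_{\PP_1}\otimes f_t^*L\cong\OO(-1)$, hence zero.
  Choose a coordinate $s$ centered at $0\in\PP_1$ and trivialize $L$
  near $f_t(0)$. Near $s=0$ we can then write
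  $$
  \Phi^*\theta=u(s,t)\,dt, \qquad
  \Phi^*d\theta=\frac{\partial u}{\partial s}\,ds\wedge dt.
  $$
  Along $s=0$ we have $\partial\Phi/\partial t=0$, so both $u$ and
  $\partial u/\partial s$ vanish there. But $u(\cdot,t)$ is the local
  expression of the global section $\theta(\partial\Phi/\partial t)$
  of $f_t^*L\cong\OO(1)$. Having a double zero, this section vanishes
  identically.
\end{proof}

\subsection{Pairs of points on extremal rational curves}

We need two standard facts. They hold for every projective manifold
$X$ with $K_X$ not nef and involve no contact geometry.

\begin{fact}[{Cone and contraction theorem, \cite[thm.~3.7]{KM98}}]
  \label{fact:contraction}
  There is a morphism $\phi:X\to Y$ with connected fibers onto a
  normal projective variety such that $-K_X$ is $\phi$-ample, some
  rational curve is contracted, and all contracted curves are
  numerically proportional.
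\end{fact}

Among the contracted rational curves, choose $C_0$ with
$-K_X\cdot C_0$ minimal. Let $V$ be an irreducible component of
$\Hom(\PP_1,X)$ which contains the normalization of $C_0$. It is
quasi-projective and stable under $\Aut(\PP_1)$. For $f\in V$ the
cycle $f_*[\PP_1]$ is numerically equivalent to $C_0$. Hence $f(\PP_1)$
is contracted and, by minimality, $f$ is birational onto its image.

\begin{fact}[{Mori, see \cite[II.1.2, II.2, II.5, IV.2]{Kol96}}]
  \label{fact:family}
  We have $\dim V\geq -K_X\cdot C_0+\dim X$. The curves $f(\PP_1)$,
  $f\in V$, form a proper family, and only finitely many of them pass
  through two given distinct points.
\end{fact}

Here properness holds because a limit cycle consists of contracted
rational curves, and so is irreducible and reduced by minimality. The
last assertion is bend-and-break.

\begin{notation}\label{not:setup}
  Let $X$ be a projective contact manifold with $K_X$ not nef, choose
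  $\phi$ and $V$ as above, and \emph{assume that $\dim Y>0$}. As
  $\phi$ contracts a curve, this forces $n\geq1$. Let
  $p,q:X\times X\to X$ be the projections, and set
  $$
  \Gamma:=\{(f(a),f(b)) \mid f\in V,\ a,b\in\PP_1\}, \qquad
  \Lambda_x:=\{z\in X \mid (x,z)\in\Gamma\}.
  $$
\end{notation}

The set $\Gamma\subset X\times X$ is irreducible, and it is closed by
fact~\ref{fact:family}. The set $\Lambda_x$ is the union of the curves
from $V$ through $x$, so it lies in $\phi^{-1}(\phi(x))$. By
definition,
\begin{equation}\label{eq:symmetry}
  z\in\Lambda_x \iff x\in\Lambda_z.
\end{equation}

\begin{prop}\label{prop:incidence}
  We have $\dim\Gamma=3n+1$. For every $x\in X$, the variety
  $\Lambda_x$ is Legendrian and contains $x$.
\end{prop}

\begin{proof}
  Put $d:=L\cdot C_0>0$. By fact~\ref{fact:family}, the map
  $V\to\Gamma$, $f\mapsto(f(0),f(\infty))$, has one-dimensional fibers
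  away from the diagonal. Since $\dim Y>0$, we have
  $\Gamma\neq X\times X$. Thus
  $$
  (n+1)d+2n\leq\dim V-1\leq\dim\Gamma\leq 4n+1,
  $$
  which gives $d=1$ and $\dim\Gamma\geq3n+1$.

  Each irreducible component of $\Lambda_x$ is dominated by
  $\PP_1\times T$, where $T$ is the smooth locus of a component of the
  reduced variety $\{f\in V\mid f(0)=x\}$. By lemma~\ref{lem:lines}
  and generic smoothness, $\Lambda_x$ is $F$-integral. By
  \eqref{eq:legendre}, the fibers of $p:\Gamma\to X$ therefore have
  dimension at most $n$. It follows that $\dim\Gamma=3n+1$, that
  $p(\Gamma)=X$, and that every fiber has pure dimension $n$. Being
  non-empty, $\Lambda_x$ contains $x$.
\end{proof}

\subsection{The fibers of the contraction}

We come to the main step.

\begin{prop}\label{prop:fibers}
  In the setting of notation~\ref{not:setup}, we have
  $\phi^{-1}(\phi(x))=\Lambda_x$ for every $x\in X$. In particular,
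  all fibers of $\phi$ are Legendrian and $\dim Y=n+1$.
\end{prop}

\begin{proof}
  For an irreducible projective curve $C\subset X$, consider the
  closed set
  $$
  \Lambda_C:=\bigcup_{x\in C}\Lambda_x=q\bigl(\Gamma\cap(C\times X)\bigr).
  $$

  \subsubsection*{Claim} There is a curve $C$, contracted by $\phi$,
  with $\dim\Lambda_C=n$.

  \subsubsection*{Proof of the claim} Let $g$ be the pull-back of a
  non-constant regular function on an affine open subset of $Y$. In
  the domain of $g$, choose a small ball $N$ on which $L$ is trivial.
  Define a vector field $\xi\in H^0(N,F)$ by
  $$
  d\theta(\xi,v)=dg(v) \qquad\text{for all } v\in F|_N.
  $$
  This field is not identically zero, for otherwise the level sets of
  $g$ would be $F$-integral of dimension $2n>n$.

  For every $z\in X$, the function $g$ is constant on
  $\Lambda_z\cap N$. At smooth points of this set,
  \eqref{eq:legendre} gives
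  $$
  \xi\in T_{\Lambda_z}^\perp=T_{\Lambda_z}.
  $$
  By \eqref{eq:symmetry}, the fiber of $q:\Gamma\to X$ over $z$ is
  $\Lambda_z\times\{z\}$. So the field $(\xi,0)$ on $N\times X$ is
  tangent to $\Gamma$ wherever $\Gamma$ is smooth and $q|_\Gamma$ is a
  submersion. Such points are dense in $\Gamma$. The field therefore
  preserves the ideal sheaf of $\Gamma$, and its local flow preserves
  $\Gamma$. In other words, if $x(t)$ is an integral curve of $\xi$
  with $x(0)=x$, then
  $$
  \Lambda_{x(t)}=\Lambda_x \qquad\text{for all small } t.
  $$

  Fix a point $x$ with $\xi(x)\neq0$. The set
  $$
  E:=\{x'\in X\mid\Lambda_{x'}\subset\Lambda_x\}
  =X\setminus p\bigl(\Gamma\setminus(X\times\Lambda_x)\bigr)
  $$
  is constructible, and we have just seen that it is infinite. Hence
  it contains all but finitely many points of some irreducible
  projective curve $C$. Since $x'\in\Lambda_{x'}$, we have
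  $E\subset\Lambda_x$, so $C$ is contracted. Finally, $\Lambda_C$ lies
  in the union of $\Lambda_x$ and the finitely many $\Lambda_{x'}$
  with $x'\in C\setminus E$. The claim follows.

  \subsubsection*{Application of the claim} Let $H$ be an ample
  divisor on $X$. Since $\dim\Gamma=3n+1$, the cycle class
  $$
  D:=p_*\bigl([\Gamma]\cdot q^*H^{n+1}\bigr)
  $$
  is a divisor class on $X$. Let $C\subset X$ be any irreducible
  curve, and let $W_j$ be the irreducible components of
  $\Gamma\cap(C\times X)$. They have dimension at least $n+1$ because
  $C\times X$ has codimension $2n$ in the manifold $X\times X$. They
  have dimension at most $n+1$ by proposition~\ref{prop:incidence}.
  The intersection is thus proper, and
  $[\Gamma]\cdot[C\times X]=\sum m_j[W_j]$ with all $m_j>0$, see
  \cite[sect.~8.2]{Ful98}. By the projection formula,
  $$
  D\cdot C=\sum_j m_j\,\bigl(H^{n+1}\cdot q_*[W_j]\bigr).
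  $$
  The $j$-th term is positive if $\dim q(W_j)=n+1$, and zero
  otherwise. Consequently
  $$
  D\cdot C=0 \iff \dim\Lambda_C=n.
  $$
  By the claim, these conditions hold for one contracted curve. By
  numerical proportionality, they hold for all contracted curves.

  Now let $C$ be any contracted curve. Each $W_j$ lies in
  $C\times\Lambda_C$ and has the same dimension $n+1$. So it is the
  product of $C$ with a component of $\Lambda_C$, and $\Lambda_x$ is
  independent of $x\in C$. A fiber of $\phi$ is connected and
  projective, so any two of its points $x,z$ are joined by a chain of
  contracted curves. Hence $z\in\Lambda_z=\Lambda_x$, as required.
\end{proof}

\subsection{Smoothness of the base. Proof of theorem~\ref{mainthm}}
\label{sec:end}

Take $\phi:X\to Y$ as in fact~\ref{fact:contraction}. If $Y$ is a
point, then $X$ is Fano of Picard number one. Kodaira vanishing gives
$H^2(X,\OO_X)=0$, and so $b_2(X)=1$.

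Suppose that $\dim Y>0$. By proposition~\ref{prop:fibers}, the fibers
of $\phi$ are Legendrian. Theorem~\ref{mainthm} then follows from
lemma~\ref{lem:fibration} together with the next statement.

\begin{lem}
  The variety $Y$ is smooth, and $\phi$ is a submersion outside a
  closed subset of codimension at least two.
\end{lem}

\begin{proof}
  Let $Y^0\subset Y$ be a smooth dense Zariski-open set over which
  $\phi$ is a submersion. Lemma~\ref{lem:fibration}, applied over
  $Y^0$, shows that the fibers over $Y^0$ are copies of $\PP_n$ on
  which $L$ restricts to $\OO(1)$. Since $L$ is $\phi$-ample, there is
  a very ample bundle of the form $A=L^{\otimes k}\otimes\phi^*M$ with
  $k>0$.

  Fix any $y\in Y$. The reduced fiber $X_y$ has pure dimension $n$.
  Let $S$ be the intersection of $n$ general members of $|A|$. By
  Bertini's theorem, $S$ is smooth of dimension $n+1$ and meets $X_y$
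  in
  $$
  r=A^n\cdot X_y=k^n\,(L^n\cdot X_y)\geq k^n
  $$
  distinct points $x_1,\dots,x_r$, with at least one on each component
  of $X_y$. The map $S\to Y$ is proper. So, for a small connected
  analytic neighborhood $U$ of $y$, the set $S\cap\phi^{-1}(U)$ is a
  disjoint union of open sets $S_i\ni x_i$, each finite over $U$. As
  $Y$ is normal, $U$ is irreducible of dimension $n+1$, and every
  $S_i\to U$ is surjective.

  On the other hand, a fiber of $S$ over a point of $U\cap Y^0$ is a
  finite set cut out in $\PP_n$ by $n$ forms of degree $k$. By
  B\'ezout's theorem it has at most $k^n$ points. Hence $r=k^n$, and
  each $S_i\to U$ has degree one. A finite bimeromorphic map onto a
  normal space is an isomorphism. Thus $Y$ is smooth at $y$, and
  $\phi$ has a local section through each $x_i$, so it is a submersion
  there.

  The critical locus of $\phi$ therefore contains no component of any
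  fiber, and meets each fiber in dimension at most $n-1$. It lies over
  $Y\setminus Y^0$, which has dimension at most $n$. So its dimension
  is at most $2n-1=\dim X-2$.
\end{proof}

This completes the proof of theorem~\ref{mainthm}. By construction,
the isomorphism $X\to\PP(T_Y)$ also identifies $\theta$ with the
tautological form.

\end{document}
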